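# A short proof of the correspondence between subfactor planar algebras and unitary (1+1)-dimensional TQFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kodiyalam, Pati and Sunder showed that subfactor planar algebras correspond to unitary TQFTs on a category of shaded surfaces cut into planar pieces. We give a short proof. The TQFT is defined by one state sum, whose independence of choices comes from expanding a vector in an orthonormal basis. The converse rests on two identities between surfaces and a generation lemma. We also make explicit a normalisation that the theorem needs, and classify the TQFTs obtained when it is dropped.

## 1. Introduction

Kodiyalam, Pati and Sunder [KPS] defined a cobordism category $\mathcal D$ whose circles have types $k\in\{0_+,0_-,1,2,\dots\}$ and in which every planar tangle is a morphism. We write $V_k$ for the Hilbert space that a unitary TQFT $V$ assigns to a circle of type $k$. Definitions are recalled in §§2–3. Statements and numbering from [KPS] refer to the arXiv version.

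**Theorem A** ([KPS, Theorems 3.7 and 4.1]).

1. *Every subfactor planar algebra $P$ extends to a unique unitary TQFT $Z_P$ on $\mathcal D$ whose spaces are the $P_k$, with inner product $\operatorname{Tr}(y^*x)$.*
2. *A unitary TQFT $V$ on $\mathcal D$ is isomorphic to some $Z_P$ if and only if $V_{0_\pm}=\mathbb C$ and $V_1\neq0$.*
3. *$Z_P$ determines $P$: the isomorphisms $Z_P\to Z_Q$ are exactly the isomorphisms $P\to Q$.*

No finite depth assumption is made. In §5 we check that $Z_P$ is the TQFT prescribed in [KPS], up to unitary isomorphism.

As usual for planar algebras, the identification $V_{0_\pm}=\mathbb C$ sends the empty disc $D_\pm$ to $1$. So the condition says that $V(D_\pm)\colon\mathbb C\to V_{0_\pm}$ is unitary. This reading is used tacitly in [KPS, §4, step (5)]. The next result shows that it is necessary, and settles the weaker reading as well.

**Theorem B.** *The unitary TQFTs with $\dim V_{0_\pm}=1$ and $V_1\ne0$ are, up to isomorphism, exactly the functors*
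$$M\longmapsto\lambda_+^{\chi_+(M)}\lambda_-^{\chi_-(M)}Z_P(M),\qquad \lambda_\pm>0,$$
*where $\chi_\pm$ are the corrected Euler characteristics of the white and black parts defined in §6. The numbers $\lambda_\pm$ and the isomorphism class of $P$ are unique.*

**Previous work.** Planar algebras are due to Jones [J]. The only earlier proof of Theorem A that I know is the one in [KPS]. There are several related results.

- Liu [L] extends non-degenerate spherical planar algebras to "surface algebras", with one free parameter.
- Costantino, Geer, Patureau-Mirand and Turaev [CGPT, Theorem 2.1] evaluate graphs on the boundary of a handlebody by cutting and inserting dual bases. Their proof uses induction on the genus and the connectivity of the disc complex. That theorem does not address unitarity or the converse.
- Davydov, Kong and Runkel [DKR] extract 2-categories from two-dimensional field theories with defects.

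**What is new.** Apart from Theorem B, the contribution is the following simplification.

| Task | In [KPS] | Here |
|---|---|---|
| Isotopy of the cuts | Relative transversality, openness of embeddings and isotopy extension (§5.2), then a metric argument | Regular values of a function on a curve; no isotopy is perturbed (Lemma 1) |
| Gluing | Explicit interpolation of diffeomorphisms (§5.1) | The usual collar argument (Lemma 2) |
| Defining the TQFT | Three cases, good and bad circles, dual spaces, two normalising powers of $\delta$ | Formula (3) |
| Independence of stars and of added cuts | Separate verifications | Lemma 4 gives both |
| Converse | Fifteen steps and Turaev's self-duality theorem | Identities (5) and (6), and Lemma 3 |

Lemma 3 also proves that the reconstructed TQFT equals the given one, which is stated without proof in [KPS, §4, step (14)].

Several ideas are borrowed. Contracting tensors over planar pieces is the idea of [KPS], and is familiar from modular operads [GK]. Comparison with a parallel cut occurs in both [KPS] and [CGPT]. Euler characteristic twists are standard; see [DJ] and [CRS, Example 2.14].

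We use no result of [KPS]. Besides flows of vector fields and Sard's theorem in dimension one, we use two classical facts. A circle in $S^2$ bounds two discs, and every orientation-preserving diffeomorphism of $S^2$ is isotopic to the identity [S].

## 2. The category $\mathcal D$

Surfaces and circles are smooth, compact and oriented. A *shaded surface* is a surface $\Sigma$ with a neatly embedded compact 1-manifold $\ell$, the *strings*, and a black and white colouring of the regions that changes across each string.

A *shaded circle* similarly has $2k$ marked points and alternately coloured intervals. Its *type* is $k$ if $k>0$, and otherwise $0_+$ (white) or $0_-$ (black). A *base* is a choice of white interval; for types $0_\pm$ there is nothing to choose.

A *planar* surface is a sphere with at least one hole. A *planar decomposition* $\Pi$ of $\Sigma$ is a finite family of disjoint interior circles, transverse to $\ell$, that cuts $\Sigma$ into planar pieces.

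An object of $\mathcal D$ is a finite union of shaded circles, each with a star. The star is a marked point, or a letter $B$ or $W$ if there are no marked points. We use it only to single out a base, namely the adjacent white interval.

A morphism $X\to Y$ is represented by a shaded surface $\Sigma$, a planar decomposition $\Pi$, and an identification $\partial\Sigma\cong(-X)\sqcup Y$ of oriented shaded manifolds. (In [KPS] the stars are also transported to $\partial\Sigma$, which adds no data.) Representatives are identified under three moves:

- **I.** Transport everything by an orientation-preserving diffeomorphism.
- **II.** Replace $\Pi$ by a planar decomposition $F(\Pi)$, where $F$ is a diffeomorphism of $\Sigma$ isotopic to the identity. The strings are not moved.
- **III.** Replace $\Pi$ by a planar decomposition that contains it or is contained in it.

Composition glues surfaces and adds the seam to the decomposition. The adjoint $\overline M$ reverses the orientation and exchanges source and target.

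**Lemma 1.** *Two planar decompositions of $\Sigma$ are related by moves III in each of the following cases:*

*(a) they are disjoint;*

*(b) $\Sigma$ is connected and has genus zero;*

*(c) they are related by move II.*

*Proof.* (a) A circle cuts a planar surface into two planar surfaces. So the union of the two decompositions is a planar decomposition.

(b) A small circle missing the strings and both decompositions is itself a planar decomposition. Apply (a) twice.

(c) Let $F_t$, $0\le t\le1$, be an isotopy from the identity to $F$. Choose a tubular neighbourhood $U=\Pi\times(-1,1)$ of $\Pi$ in the interior of $\Sigma$, and put
$$\Pi_{t,u}=F_t(\Pi\times\{u\}).$$
Call $(t,u)$ *regular* if $\Pi_{t,u}$ is transverse to $\ell$. In that case $\Pi_{t,u}$ is a planar decomposition. By compactness, regularity is an open condition. It holds exactly when $u$ is a regular value of the projection $F_t^{-1}(\ell)\cap U\to(-1,1)$. By Sard's theorem, for each $t$ it holds for almost every $u$.

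For fixed $t$ the regular $\Pi_{t,u}$ are pairwise disjoint. By (a) they lie in a single class $f(t)$ modulo move III. Choose $u\neq u'$ with $(t,u)$ and $(t,u')$ regular. For $s$ near $t$, the pair $(s,u)$ is still regular and $\Pi_{s,u}$ is still disjoint from $\Pi_{t,u'}$. Hence $f(s)=f(t)$.

Thus $f$ is locally constant on $[0,1]$. So $\Pi=\Pi_{0,0}$ and $F(\Pi)=\Pi_{1,0}$ lie in the same class. ∎

**We may therefore forget move II.**

The next lemma is the standard uniqueness of collars (compare [H, Chapter 8]), with strings added. Let $J$ be a based boundary circle of $\Sigma$, and let $c$ be a based circle of the same type. Call a collar $h\colon c\times[0,\varepsilon)\to\Sigma$ of $J$ *adapted* if it preserves the base and pulls the shading back to the product shading.

**Lemma 2.** *Every parametrisation $c\to J$ preserving shading and base extends to an adapted collar. If two adapted collars $h_0,h_1$ induce the same orientation, there is a shading-preserving diffeomorphism $G$ of $\Sigma$, supported arbitrarily near $J$, with $Gh_0=h_1$ near $c\times\{0\}$.*

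*Proof.* An adapted collar amounts to a parametrisation of $J$ together with an inward vector field near $J$, tangent to the strings, along which one flows. Such fields exist by a partition of unity.

Join the fields of $h_0$ and $h_1$ by linear interpolation. Do the same for the parametrisations, using lifts to $\mathbb R$ that agree at the marked points. This gives a path $h_s$ of adapted collars. Its velocity field $(\partial_sh_s)\circ h_s^{-1}$ is tangent to $J$ and to the strings. Multiply it by a cutoff function equal to $1$ near $J$, and integrate to obtain $G$. ∎

So gluing by adapted collars is independent of the collars, up to move I. It respects moves I and III and is associative. Cylinders are identities: absorb the cylinder into a collar and delete the seam. Thus $\mathcal D$ is a category, and disjoint union makes it symmetric monoidal.

### A working description

Any two starred circles of the same type are isomorphic in $\mathcal D$, through the cylinder that matches their bases. The inverse of this cylinder is its adjoint. Hence, up to an equivalence preserving unions and adjoints, the objects are finite lists of types.

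By Lemma 2, a boundary parametrisation matters only through the base it determines. So a morphism is a shaded surface with a planar decomposition, whose boundary circles are based and sorted into a list of inputs and a list of outputs, modulo moves I and III. By Lemma 1(b), in genus zero we need not mention the decomposition.

A *unitary TQFT* consists of finite-dimensional Hilbert spaces $V_k$ and a functor $V$ on $\mathcal D$ with $V(k_1,\dots,k_n)=\bigotimes_iV_{k_i}$. It must send disjoint unions to tensor products and permutations of circles to permutations of factors; [KPS] expresses this by unordered tensor products. It must also satisfy $V(\overline M)=V(M)^\dagger$. An *isomorphism* is a family of unitaries $V_k\to V'_k$ intertwining all these operators.

We need the following morphisms.

- A *tangle* $T$ is a planar surface with exactly one output. Its mirror image $T^*$ has the opposite orientation and the same inputs, output and bases.
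- The tangles $D_\pm\colon\emptyset\to0_\pm$ are the empty white and black discs.
- $B_k\colon(k,k)\to\emptyset$ is the cylinder on a based circle of type $k$, with both ends regarded as inputs. For a list $X$, the union of such cylinders is $B_X\colon X\sqcup X\to\emptyset$.

A *0-tangle* is a tangle with output $0_\pm$. Let $\Omega$ be a planar surface all of whose boundary circles are inputs. Removing a small disc away from the strings gives a 0-tangle $T$ with
$$\Omega=\overline{D_\pm}\circ T.\tag{1}$$

**Lemma 3.** *Tangles and their adjoints generate $\mathcal D$ under composition, disjoint union and permutation of circles. Hence two unitary TQFTs with the same Hilbert spaces that agree on tangles are equal.*

*Proof.* By (1) we obtain every planar surface without outputs. In particular we obtain $B_k$, and hence $\overline{B_k}$.

Given $M\colon X\to Y$, choose bases on the circles of its decomposition $\Pi$, and let $\Gamma$ be the list of their types. Let $N\colon X\sqcup\Gamma\sqcup\Gamma\sqcup Y\to\emptyset$ be the union of the pieces, with all boundary circles regarded as inputs. Then
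$$M=(N\sqcup1_Y)\circ(1_X\sqcup\overline{B_\Gamma}\sqcup\overline{B_Y}).$$
Indeed, the right side is the same shaded surface, decomposed by two parallel copies of $\Pi$ and some circles parallel to the boundary. Move III deletes the extra circles. ∎

## 3. From a planar algebra to a TQFT

A *planar algebra* $P$ assigns a vector space $P_k$ to each type and a linear map $P(T)\colon\bigotimes_i P_{k_i}\to P_k$ to each tangle $T\colon(k_1,\dots,k_n)\to k$. These maps respect substitution, identities and renumbering of inputs. Stacking makes each $P_k$ a unital algebra. It is a *subfactor planar algebra* ([J]; [KS, §2]) if the following hold.

- **(P1)** Each $P_k$ is finite-dimensional, and $P(D_\pm)\colon\mathbb C\to P_{0_\pm}$ is bijective. We identify $P_{0_\pm}$ with $\mathbb C$ by this map.
- **(P2)** The value of a labelled 0-tangle is invariant under isotopy in $S^2$.
- **(P3)** There are antilinear involutions $*$ on the $P_k$ with $(P(T)x)^*=P(T^*)x^*$. On tensors, $*$ acts factorwise.
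- **(P4)** The form $\langle x,y\rangle=\operatorname{Tr}(y^*x)$ is positive definite, where $\operatorname{Tr}$ is the tangle that closes up the strings.
- **(P5)** A closed loop of either shading has the same value $\delta>0$.

The $P_k$ are then $C^*$-algebras, since left multiplication is a faithful $*$-representation.

Fix such a $P$ and an orthonormal basis $E_k$ of each $P_k$. A shaded surface is *labelled* if each boundary circle carries a base and an element of the corresponding $P_k$.

For a labelled planar surface $\Omega$, let $[\Omega]\in\mathbb C$ be the value of the 0-tangle in (1). Any two orientation-preserving embeddings $\Omega\to S^2$ differ by a diffeomorphism of $S^2$, obtained by extending over the complementary discs. They are therefore isotopic. By (P2), $[\Omega]$ depends only on the oriented diffeomorphism class of the labelled surface.

The value $[\Omega]$ is multilinear in the labels. By (P3), reversing the orientation and starring the labels conjugates it. Capping off the tangle for $\operatorname{Tr}(xy)$ gives $B_k$, so $[B_k;x,y]=\operatorname{Tr}(xy)$.

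**Lemma 4.** *Let $\gamma$ be a based circle of type $k$, transverse to the strings, that cuts a labelled planar surface $\Omega$ into $\Omega_1$ and $\Omega_2$. Displaying only the labels on $\gamma$, we have*
$$[\Omega]=\sum_{e\in E_k}[\Omega_1;e^*]\,[\Omega_2;e].\tag{2}$$

*Proof.* Regard $\Omega_1$ as a labelled tangle with output $\gamma$, and let $v\in P_k$ be its value. Choose the small disc of (1) in $\Omega_2$. Substitution gives $[\Omega]=[\Omega_2;v]$.

The same identity, with a cylinder in place of $\Omega_2$, gives $[\Omega_1;e^*]=[B_k;e^*,v]=\langle v,e\rangle$. Now expand $v=\sum_e\langle v,e\rangle e$. ∎

Let $\Sigma$ be any labelled surface, with a planar decomposition $\Pi$. *Mark* each $\gamma\in\Pi$ by choosing a base and a preferred side. A *state* assigns to each $\gamma$ a basis vector $e_\gamma$ of its type. It labels the preferred side of $\gamma$ by $e_\gamma$ and the other side by $e_\gamma^*$. Define
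$$z(\Sigma,\Pi)=\sum_{\text{states}}\ \prod_{\text{pieces }\Omega}[\Omega].\tag{3}$$

**Independence of choices.** Adding a circle to $\Pi$, with any marking, does not change (3): apply Lemma 4, in each term, to the piece containing that circle. So two disjoint marked decompositions give the same value, namely that of their union.

Two markings of $\Pi$ can both be compared in this way with one marked parallel copy of $\Pi$. Hence (3) does not depend on the markings, and it is invariant under move III. It is invariant under move I because each $[\Omega]$ is.

For a morphism $M$, write $z(M;x,y)$ for (3) with inputs labelled by $x=\bigotimes x_i$ and outputs by $y=\bigotimes y_j$. Define the operator $Z(M)=Z_P(M)$ by
$$\langle Z(M)x,y\rangle=z(M;x,y^*).\tag{4}$$

**Proof of Theorem A(1).** We check the required properties.

*Tangles.* As in Lemma 4, $z(T;x,y^*)=\langle P(T)x,y\rangle$. So $Z(T)=P(T)$. In particular, identity cylinders act as identities.

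*Unions and permutations.* The sum (3) is multiplicative under disjoint union and does not involve the order of the boundary circles.

*Composition.* The decomposition of $N\circ M$ consists of those of $M$ and $N$ together with the seam. Prefer the $N$ side of the seam, and let $e$ run over the product basis attached to the seam. Then
$$z(N\circ M;x,y^*)=\sum_e z(M;x,e^*)\,z(N;e,y^*)=\sum_e\langle Z(M)x,e\rangle\langle Z(N)e,y\rangle.$$
The last sum is $\langle Z(N)Z(M)x,y\rangle$.

*Adjoints.* Use the same bases and opposite preferred sides for $M$ and $\overline M$. In each state, the pieces in $z(\overline M;y,x^*)$ are those in $z(M;x,y^*)$, with the orientation reversed and all labels starred. Hence $\langle Z(\overline M)y,x\rangle=\overline{\langle Z(M)x,y\rangle}$.

So $Z_P$ is a unitary TQFT extending $P$. It is unique by Lemma 3. ∎

## 4. From a TQFT to a planar algebra

**Proof of Theorem A(2).** The conditions are necessary. The empty disc is a unit vector spanning $P_{0_\pm}$, and the unit of $P_1$ has trace $\delta\neq0$.

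Conversely, suppose that $V(D_\pm)$ are unitary and $V_1\ne0$. Put $P_k=V_k$ and $P(T)=V(T)$. Substitution of tangles is composition in $\mathcal D$, because move III deletes the seams. So $P$ is a planar algebra, and it satisfies (P1).

*Sphericality.* We have $V(\overline{D_\pm})=V(D_\pm)^{-1}$. So the scalar value of a 0-tangle $T$ is given by $V(\overline{D_\pm}\circ T)$. By Lemma 1(b) and move I, this depends only on the diffeomorphism class of the capped surface. This proves (P2). It also shows that the bilinear form $b=V(B_k)$ is $b(x,y)=\operatorname{Tr}(xy)$.

*Involution and positivity.* Using the inner product of $V_k$, define an antilinear map $*$ by
$$\langle y,x^*\rangle=b(x,y).$$
Then $V(\overline{B_k})=b^\dagger$ sends $1$ to $\sum_ee\otimes e^*$, where $e$ runs over an orthonormal basis. Straightening a cylinder gives
$$(B_k\sqcup1_k)\circ(1_k\sqcup\overline{B_k})=1_k.\tag{5}$$
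Applying $V$, we get
$$x=\sum_eb(x,e)\,e^*=\Big(\sum_e\langle x^*,e\rangle e\Big)^*=x^{**}.$$
So $*$ is an involution, and $\operatorname{Tr}(y^*x)=\langle x,y^{**}\rangle=\langle x,y\rangle$. This proves (P4), and shows that the inner product of $P$ is the given one.

*Mirror images.* For a tangle $T\colon X\to k$ we have
$$B_k\circ(T\sqcup1_k)=B_X\circ(1_X\sqcup\overline{T^*}).\tag{6}$$
Indeed, both sides are the surface $T$ with all its boundary circles regarded as inputs. Applying $V$ and evaluating on $x\otimes y$ gives
$$\langle y,(P(T)x)^*\rangle=\langle P(T^*)^\dagger y,x^*\rangle=\langle y,P(T^*)x^*\rangle.$$
This proves (P3).

*Loops.* The unit $1$ of the non-zero algebra $P_1$ is non-zero, and $1^*=1$ by (P3). So the loop with black interior has value $\operatorname{Tr}(1)=\|1\|^2>0$. By (P2), the other loop has the same value. This proves (P5).

Thus $P$ is a subfactor planar algebra. The TQFTs $V$ and $Z_P$ have the same Hilbert spaces and agree on tangles. By Lemma 3, $V=Z_P$. ∎

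**Proof of Theorem A(3).** An isomorphism $P\to Q$ is a family of linear bijections commuting with tangles and with $*$. It preserves $\operatorname{Tr}(y^*x)$, so it is unitary. It therefore also intertwines the adjoints of tangles, and by Lemma 3 it is an isomorphism $Z_P\to Z_Q$.

Conversely, an isomorphism $Z_P\to Z_Q$ commutes with tangles and preserves inner products. It preserves $*$ because $x^*$ is determined by $\langle y,x^*\rangle=\operatorname{Tr}(xy)$. ∎

## 5. Agreement with the original prescription

In [KPS], $P_k$ carries the inner product of the normalised trace $\tau=\delta^{-k}\operatorname{Tr}$, where $0_\pm$ is read as $0$ in exponents. A circle is assigned $P_k$ or its dual, depending on its star. Identify these two spaces by the unitary $x\mapsto\tau(x\,\cdot)$. The prescription of [KPS, §3] then reads as follows.

1. To each piece $\Omega$, attach the tensor whose $\tau$-pairing with the labels is $[\Omega]$. These are Cases 1 and 2 there. The shift of the star in Case 2 does not change the base.
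2. Along each circle of $\Pi$ of type $k$, contract using the form $\delta^{-k}\tau(xy)$. This is Case 3.
3. Multiply by $\delta^{-k/2}$ for each boundary circle of type $k$, and view the tensor as an operator. This is Definition 3.5.

The vector whose $\tau$-pairing is a given functional $\eta$ is $\delta^k\sum_{e\in E_k}\eta(e^*)e$, as one sees by pairing it with each $e^*$. So step 2 contracts two functionals $\eta,\eta'$ to $\sum_e\eta(e^*)\eta'(e)$, exactly as in (3).

The factors in step 3 are those produced by transporting (4) along the unitaries
$$(P_k,\tau)\to(P_k,\operatorname{Tr}),\qquad x\mapsto\delta^{-k/2}x.$$
Hence the original prescription is well defined and gives a unitary TQFT isomorphic to $Z_P$.

## 6. Dropping the normalisation

For a morphism $M$, let $\Sigma_+$ and $\Sigma_-$ be the closures of its white and black parts, and put
$$\chi_\pm(M)=\chi(\Sigma_\pm)-\tfrac14|\partial\ell|.$$
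These numbers vanish on cylinders, add under disjoint union, and are unchanged by adjoints. They also add under composition. Indeed, gluing along a seam with $2n$ marked points lowers the total $\chi(\Sigma_\pm)$ by $n$ and the total $|\partial\ell|$ by $4n$.

Hence, for every unitary TQFT $V$ and every pair $\lambda=(\lambda_+,\lambda_-)$ of positive numbers,
$$V^\lambda(M)=\lambda_+^{\chi_+(M)}\lambda_-^{\chi_-(M)}V(M)$$
is a unitary TQFT with the same Hilbert spaces. It satisfies $V^\lambda(D_\pm)=\lambda_\pm V(D_\pm)$.

**Proof of Theorem B.** Every $Z_P^\lambda$ satisfies the stated conditions. Conversely, suppose that $\dim V_{0_\pm}=1$ and $V_1\ne0$. Filling one leg of a pair of pants with $D_\pm$ gives the identity cylinder, so $V(D_\pm)\neq0$.

There is therefore exactly one way to write $V=W^\lambda$ with $W(D_\pm)$ unitary, namely with $\lambda_\pm=\|V(D_\pm)\|$. Apply Theorem A to $W$. ∎

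The TQFT $Z_P^\lambda$ takes the values $\lambda_+^2$ and $\lambda_-^2$ on the empty white and black spheres. So for $\lambda\ne(1,1)$ it is not isomorphic to any $Z_Q$. Thus the condition in Theorem A(2) cannot be replaced by a condition on dimensions alone.
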